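\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\VB}{\overline{\mathbb{V}}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\TKvs}{T_{K\text{-vs}}}
\newcommand{\ACFH}{\mathrm{ACFH}}
\newcommand{\RCF}{\mathrm{RCF}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\QEnd}{QEnd}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\mipo}{MiPo}
\DeclareMathOperator{\Char}{Char}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
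\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{subclaim}{Claim}[theorem]

\title{Generic vector space endomorphisms:\\ Definable endomorphisms and reducts over an arbitrary base theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be a model-complete theory with a definable infinite $K$-vector space $\VV$, and let $T\theta^C$ be one of Chini's model companions for an endomorphism $\theta$ of $\VV$. When $T$ is the pure theory of vector spaces, Chini showed that the definable endomorphisms of $\VV$ form an explicit ring $R_C$. We treat arbitrary $T$. The ring of definable quasi-endomorphisms of $\VV$ is the coproduct over $K$ of $R_C$ and the corresponding ring of $T$. We deduce an exact criterion for all definable endomorphisms to be generated by $R_C$ and those of $T$. It holds for the positive multiplicative group of a real closed field and fails for the additive group in $\mathrm{ACF}_p$. We also axiomatize the reduct to any $r\in R_C$. Finally, we determine the definable endomorphisms in d'Elb\'ee's theory $\ACFH$ and show that each of them, apart from the rational powers, is again generic.
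\end{abstract}

\tableofcontents

\section{Introduction}

This paper builds on Chini's work \cite{Chi25a,Chi25b,Chi26a} on generic endomorphisms of a vector space that carries additional structure. Our goal is to find all definable endomorphisms in these structures and to describe the resulting reducts.

We first recall what is known. Fix a model-complete $L$-theory $T$ that $\varnothing$-defines an infinite $K$-vector space $\VV$. For each kernel configuration $C$, the theory $T^C_\theta$ adds an endomorphism $\theta$ of $\VV$ subject to the constraints coded by $C$. It has a model companion $T\theta^C$ whenever $T$ satisfies d'Elb\'ee's condition (H4) \cite{Chi25a}. For the pure theory of vector spaces $\TKvs$, the $\varnothing$-definable endomorphisms form a commutative ring $R_C$ \cite[Theorem 4.10]{Chi26a}. Question 4.11 of that paper asks whether, for general $T$, the definable endomorphisms are generated by $R_C$ and the $L$-definable ones. In \cite{Chi26b} their classification is listed as an open problem, with real closed fields proposed as a test case.

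The general answer involves a slightly larger class of maps. A \textbf{quasi-endomorphism} of $\VV$ is a relation $F\subseteq\VV^2$ whose fibers $F(x)$ are non-empty and whose defect
$$
D_F:=\{u+v-w : x,y\in\VV,\ u\in F(x),\ v\in F(y),\ w\in F(x+y)\}
$$
is finite. We identify $F$ and $F'$ if $\bigcup_x (F(x)-F'(x))$ is finite. Given a structure $\mm$ defining $\VV$, let $\QEnd(\mm)$ be the ring of quasi-endomorphisms and $\End(\mm)$ the ring of additive endomorphisms of $\VV$ that are definable with parameters in $\mm$.

\begin{theoremi}[Theorem \ref{thm_main}, Corollary \ref{cor_main}]\label{thmA}
Suppose that $T\theta^C$ exists, and let $(\mm,\theta)\models T\theta^C$. Then
$$
\QEnd(\mm,\theta)=\QEnd(\mm)*_K R_C,
$$
where $*_K$ denotes the coproduct of rings over the common subring $K$.
\end{theoremi}

\noindent No stability or other tameness assumption is made on $T$. Theorem \ref{thm_main} even allows an arbitrary model-complete structure on $\VV$ in place of $(\VV,\theta)$. For endomorphisms we obtain a necessary and sufficient condition:

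\begin{theoremi}[Theorem \ref{thm_criterion}]\label{thmB}
Suppose that $T$ satisfies (H4). The following are equivalent:
\begin{enumerate}[(i)]
\item The map $\End(\mm)\to\QEnd(\mm)$ is surjective for every $\mm\models T$.
\item The ring $\End(\mm,\theta)$ is generated by $\End(\mm)$ and $R_C$ for every $C$ and every $(\mm,\theta)\models T\theta^C$.
\end{enumerate}
If they hold and $\Char(K)=0$, then $\End(\mm,\theta)=\End(\mm)*_KR_C$.
\end{theoremi}

\noindent For $\RCF$ with its positive multiplicative group, we get $\End(\mm,\theta)=R_C$ for every $C$ (Corollary \ref{cor_rcf}). For $\mathrm{ACF}_p$ with its additive group, we exhibit a $\varnothing$-definable linear map that is not generated in the expected way (Example \ref{ex_acfp}). So Question 4.11 has a negative answer in general.

Next we turn to reducts. Theorem 6.5 of \cite{Chi26a} gives a condition $(\triangle)$ under which replacing $\theta$ with a polynomial $\zeta[\theta]$ yields another existentially closed model. Questions 6.9 and 6.13 there ask for the theory of the reduct when $(\triangle)$ fails, and for arbitrary $r\in R_C$. We attach explicit sets $\bb(C)$ and $\bb(C,r)$ of indecomposable $K[X]$-modules to $C$ and $r$, and answer both questions.

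\begin{theoremi}[Theorems \ref{thm_reduct} and \ref{thm_blocks}]\label{thmC}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed and let $r\in R_C$. Then $(\mm,r)$ is an existentially closed model of $T^{C'}_\theta$ if and only if $\bb(C,r)=\bb(C')$. If $T$ satisfies (H4), then, for every $r$, the common theory of these reducts is axiomatized by $T$, the theory of the module $\bigoplus_{J\in\bb(C,r)}J^{(\omega)}$, and a genericity scheme.
\end{theoremi}

\noindent It follows that, under (H4), $\theta$ acquires a generic $\zeta$-root in an elementary extension, for every non-constant $\zeta$ (Corollary \ref{cor_roots}).

Our arguments tolerate torsion, so they apply to $\ACFH$, the theory of algebraically closed fields with a generic multiplicative endomorphism. In \cite{dEl25}, d'Elb\'ee conjectured that $\ZZ[\theta]$ is the full ring of definable endomorphisms. He also proved that the iterates of $\theta$ are generic, and asked about general polynomials (Question 5.16 there).

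\begin{theoremi}[Theorem \ref{thm_acfh}]\label{thmD}
Let $(F,\theta)\models\ACFH$. The definable endomorphisms of $F^\times$ are exactly the maps $x^n\mapsto P[\theta](x)$, where $n\geq1$, $P\in\ZZ[X]$, and $P[\theta]$ is trivial on the $n$-th roots of unity. Such a map $h$ satisfies $(F,h)\models\ACFH$ if and only if $P$ is non-constant.
\end{theoremi}

\noindent Thus the conjecture fails in every model but holds after tensoring with $\QQ$, and Question 5.16 has a positive answer.

We use several ideas from earlier work. We view $T\theta^C$ as an interpolative fusion in the sense of Kruckman, Tran, and Walsberg \cite{KTW21}; for $\ACFH$ this was suggested in \cite{dEl25}. Blossier, Martin-Pizarro, and Wagner analyze groups in stable fusions by extracting a homomorphism from the linear relations between the closures of $a$, $b$, and $ab$; see \cite{BMW15,Wag10}. Lemma \ref{lem_key} plays that role here, with invariant means replacing stability. Lemmas \ref{lem_auto} and \ref{lem_alg} are related to results of Alouf, Fornasiero, and Kaplan \cite{AFK24} on homomorphisms whose values are algebraic in a reduct. We do not classify the definable subgroups of $\VV^n$, or the homomorphisms defined only on such subgroups, which \cite{Chi26a} does for $T=\TKvs$.

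\section{Preliminary Results}

\subsection{The setting}

Let $k$ be a field or $\ZZ$, and let $K$ be its field of fractions. The case $k=\ZZ$ is needed only for $\ACFH$. A $k$-module is \textbf{admissible} if it is infinite and divisible and every non-zero scalar has finite kernel. For $k=\ZZ$ we fix the sizes of these kernels once and for all. If $V\subseteq V'$ are admissible, then $V'/V$ is a $K$-vector space. Throughout, $T$ is a model-complete $L$-theory that $\varnothing$-defines an admissible module $\VV$.

A definable set $X\subseteq\VV^n$ is \textbf{large} if it is not covered by finitely many sets $\{x:\ell(x)=v\}$, with $\ell$ a non-zero $k$-linear form and $v\in\VV$. Equivalently, in some elementary extension $X$ contains a tuple that is linearly independent over $\VV$. A theory satisfies \textbf{(H4)} if, for each formula $\psi(x;w)$, some formula $\sigma_\psi(w)$ expresses that $\psi(x;w)$ defines a large set \cite{dEl21}.

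\subsection{Kernel configurations and the ring $R_C$}

In this subsection $k=K$. The letters $f,g$ denote monic irreducible polynomials over $K$. A \textbf{kernel configuration} $C$ assigns a value $C(f)\in\NN\cup\{\infty\}$ to each $f$, and is declared either algebraic or transcendental. In the algebraic case, $\mipo(C):=\prod_f f^{C(f)}$ must be a non-constant polynomial, and $T^C_\theta$ adds to $T$ a linear map $\theta\colon\VV\to\VV$ with $\mipo(C)[\theta]=0$. In the transcendental case, it requires instead that $\Ker(f^{C(f)}[\theta])=\Ker(f^{C(f)+1}[\theta])$ whenever $C(f)<\infty$. The transcendental configuration with constant value $\infty$ is called $C_\infty$.

\begin{fact}[\cite{Chi25a}, \cite{Chi25b}, and Theorem 4.3 in \cite{Chi26a}]\label{fact_chini}
The theory $T^C_\theta$ is inductive, and it has a model companion $T\theta^C$ if $T$ satisfies (H4). For $T=\TKvs$ the following hold:
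\begin{enumerate}[(i)]
\item A model of $T^C_\theta$ is a model of $\TKvs\theta^C$ if and only if:
\begin{enumerate}[(a)]
\item $\Image(f^{C(f)}[\theta])=\Image(f^{C(f)+1}[\theta])$ whenever $C(f)<\infty$;
\item $f[\theta](x)=u$ has infinitely many solutions if $C(f)=\infty$, and also if $0<C(f)<\infty$ and $u\in\Ker(f^{C(f)-1}[\theta])$;
\item for $C$ transcendental, the type stating that $x,\theta(x),\dots$ are linearly independent over $\VV$ is finitely satisfiable in $\VV$.
\end{enumerate}
\item In these models, $\VV=\Ker(f^{C(f)}[\theta])\oplus\Image(f^{C(f)}[\theta])$ whenever $C(f)<\infty$. Let $R_C$ be the $K$-algebra generated by $\theta$, the projections onto these summands, and the maps that vanish on the first summand and invert $f[\theta]$ on the second. It is commutative and acts faithfully by $\varnothing$-definable maps.
\item $\TKvs\theta^C$ is complete and eliminates quantifiers in the language of $R_C$-modules. The algebraic closure of a set is its $R_C$-span.
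\end{enumerate}
\end{fact}

\noindent Write $J(f,n):=K[X]/(f^n)$, and let $J(f,\infty):=K[X,1/f]/K[X]$ be the Pr\"ufer module. Let $\bb(C)$ consist of the modules $J(f,C(f))$ with $C(f)>0$, together with $K(X)$ if $C$ is transcendental.

\begin{observation}\label{obs_model}
The module $N_C:=\bigoplus_{J\in\bb(C)}J^{(\omega)}$ satisfies (a)--(c), so it is a model of $\TKvs\theta^C$. The ring $R_C$ preserves each summand. Hence, if $G'\subsetneq G$ are solution sets of finite homogeneous $R_C$-linear systems, then $G'$ has infinite index in $G$. By completeness, this holds in every model.
\end{observation}

\subsection{Generic pairs}

Let $S$ be an inductive theory of expansions of admissible modules, and assume that it has a model companion $S^*$. A model of $T\cup S$ is a pair $(\mm,\nn)$, where $\mm\models T$ and $\nn\models S$ expands the module $\VV$ of $\mm$. The theory $T\cup S$ is inductive. By unnesting terms, every existential formula is equivalent modulo $T\cup S$ to a finite disjunction of formulas
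\begin{equation}\label{eq_unnest}
\exists z\in\VV^n:\ \varphi_1(x,z)\wedge\varphi_2(z),
\end{equation}
where $\varphi_1$ is an $L$-formula and $\varphi_2$ is a quantifier-free formula in the language of $S$.

\begin{definition}
The pair $(\mm,\nn)$ is \textbf{generic} if $X_1\cap X_2\neq\varnothing$ for all large sets $X_1,X_2\subseteq\VV^n$ that are definable with parameters in $\mm$ and $\nn$, respectively.
\end{definition}

\begin{lemma}\label{lem_glue}
Let $V\subseteq V_1,V_2$ be admissible with $|V_1|=|V_2|>|V|+|k|$, and let $c_i\in V_i^n$ be linearly independent over $V$. Then some isomorphism $V_1\to V_2$ over $V$ sends $c_1$ to $c_2$.
\end{lemma}
\begin{proof}
Since $V$ is injective, the projection $V\oplus\langle c_i\rangle_k\to V$ extends to $V_i$. Its kernel is a complement of $V$ that contains $c_i$. The two kernels are $K$-vector spaces of the same dimension.
\end{proof}

\noindent The next lemma is a version of \cite[Theorem 1.1]{KTW21} for our setting.

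\begin{lemma}\label{lem_ec}
A model $(\mm,\nn)$ of $T\cup S$ is existentially closed if and only if it is generic and $\nn\models S^*$.
\end{lemma}
\begin{proof}
Assume that it is existentially closed. Let $\mm\prec\mm'$ and $\nn\subseteq\nn'\models S$, and choose in each of the two modules an $n$-tuple independent over $\VV$. After passing to elementary extensions, Lemma \ref{lem_glue} identifies the modules and the tuples. This gives a model of $T\cup S$ extending $(\mm,\nn)$. With $n=0$, we see that $\nn$ is existentially closed, so $\nn\models S^*$. With general $n$, we see that large sets $X_1$ and $X_2$ meet in an extension. Both are existentially definable, so they meet in $\VV^n$.

Conversely, suppose that an instance of \eqref{eq_unnest} over $M$ has a witness $b$ in an extension $(\mm',\nn')$. The module generated by $\VV$ and $b$ is the direct sum of $\VV$ and a free module. Substituting a basis of the latter, we may assume that $b$ is independent over $\VV$. Then $\varphi_1$ defines a large set because $\mm\prec\mm'$, and $\varphi_2$ does because $\nn$ is existentially closed. Genericity gives a witness in $\VV$.
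\end{proof}

\section{Quasi-endomorphisms of generic pairs}\label{sec_main}

\subsection{The Statement}

\begin{theorem}\label{thm_main}
Suppose that $T\cup S$ has a model companion, and let $(\mm,\nn)$ be a model of it. Then the natural map
$$
\QEnd(\mm)*_K\QEnd(\nn)\longrightarrow\QEnd(\mm,\nn)
$$
is an isomorphism.
\end{theorem}

\noindent The proof occupies this section. Let $V_0$ be the module of $\mm$, and let $\VV$ now be the module of a monster model extending $(\mm,\nn)$. Let $\VV_1$ be $\VV$ with all relations that are $L(M)$-definable. Let $\VV_2$ be $\VV$ with all relations definable over $V_0$ in the language of $S$. Let $\VV_\cup$ carry both families. Taking the monster model special, we may assume that all three structures are $\kappa$-saturated and strongly $\kappa$-homogeneous for a large limit cardinal $\kappa$. ``Small'' means of size less than $\kappa$. In each structure, $V_0=\acl(\varnothing)$ is an elementary substructure. Lemma \ref{lem_ec}, model completeness, and \eqref{eq_unnest} give:
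\begin{enumerate}
\item[(F1)] Large subsets of $\VV^n$ that are definable with parameters in $\VV_1$ and $\VV_2$, respectively, intersect.
\item[(F2)] Every subset of $\VV^n$ definable over $M$ in the monster model is a finite union of projections of sets $X_1\cap X_2$, with $X_i$ being $\varnothing$-definable in $\VV_i$.
\end{enumerate}

We write $\Gamma_1,\Gamma_2,\Gamma$ for the three automorphism groups. In general, an index $i\in\{1,2\}$ refers to $\VV_i$, and no index refers to $\VV_\cup$. These groups act on the $K$-vector space $\VB:=\VV/V_0$. Bars denote images in $\VB$, and $\widetilde U$ is the preimage of $U\subseteq\VB$. For a small set or tuple $A$ in $\VB$, let $[A]_i$ be the image of $\acl_i(\widetilde A)$. It is a small subspace of $\VB$.

A $\varnothing$-definable quasi-endomorphism $F$ has finite fibers and satisfies $D_F\subseteq V_0$, so it induces an additive map $\VB\to\VB$. Conversely, suppose that a $\varnothing$-definable relation with non-empty fibers induces an additive map on $\VB$. Its defect is a definable subset of the small set $V_0$, hence finite. For the same reason, two quasi-endomorphisms are identified exactly when they induce the same map. We therefore regard
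$$
Q_1:=\QEnd(\mm),\qquad Q_2:=\QEnd(\nn),\qquad Q:=\QEnd(\mm,\nn)
$$
as rings of additive maps on $\VB$. They contain $K$, which need not be central. Each $\phi\in Q_i$ commutes with $\Gamma_i$ and satisfies $\phi a\in[a]_i$, and likewise for $Q$. Let $\Lambda\subseteq Q$ be the subring generated by $Q_1$ and $Q_2$.

We will show that the value of $h\in Q$ at $a$ is determined by a finite-dimensional subspace of $\VB$, called a support of $a$. The least support turns out to be spanned by the values at $a$ of finitely many fixed elements of $Q$. A genericity argument then places $h$ in $\Lambda$.

\subsection{Generic elements and equivariant maps}

Everything in this subsection holds in each of the three structures, and we omit the index. We use two standard facts. The first is P.~M.~Neumann's lemma (see \cite{Hod93}). The second follows by taking a coheir sequence over $V_0$.

\begin{fact}\label{fact_std}
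\begin{enumerate}[(i)]
\item For small $A,B,D\subseteq\VV$, some $\sigma\in\Gamma$ fixes $\acl(A)$ pointwise and satisfies $\sigma(B)\cap D\subseteq\acl(A)$.
\item If finite tuples $a,a'$ are conjugate, there are $a_1,a_2,\dots$ such that $(a,a_1,a_2,\dots)$ and $(a',a_1,a_2,\dots)$ are both indiscernible.
\end{enumerate}
\end{fact}

\noindent Abelian groups are amenable, so $\VV^m$ carries a translation-invariant, finitely additive probability measure $\mu$ defined on all subsets.

\begin{definition}
A tuple $x\in\VB^m$ is \textbf{generic} over a small set $A\subseteq\VB$ if $[x+a]\cap[A]=0$ for all $a\in[A]^m$. It is \textbf{free} if $\sum_j\phi_jx_j=0$ with $\phi_j\in Q$ forces all $\phi_j=0$. In $\VV_i$ we say $i$-generic and $i$-free.
\end{definition}

\noindent If $x$ is generic over $A$, then so is $x+a$ for each $a\in[A]^m$.

\begin{lemma}\label{lem_generic}
For every small $A$ and every $m$, there is a free tuple in $\VB^m$ that is generic over $A$. Every tuple is a difference of two free tuples.
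\end{lemma}
\begin{proof}
Suppose that no tuple is generic over $A$. By compactness there are a $\varnothing$-definable family of sets $Y(x)$ of size at most some $q$, tuples $a_1,\dots,a_s\in\VV^m$, and a finite set $E\subseteq\VV\setminus V_0$ such that, for each $x\in\VV^m$, some $Y(x+a_j)$ meets $E$. By Fact \ref{fact_std}(i), $E$ has pairwise disjoint conjugates $E_0,\dots,E_{qs}$. Each set $\{x:Y(x)\cap E_l\neq\varnothing\}$ has $s$ translates covering $\VV^m$, so it has measure at least $1/s$. But no point lies in more than $q$ of these $qs+1$ sets, a contradiction.

Now enlarge $A$ so that no non-zero element of $Q$ vanishes on it, and let $x$ be generic over $A$. If $\sum_j\phi_jx_j=0$, then $\sum_j\phi_ja_j\in[x+a]\cap[A]=0$ for all $a\in[A]^m$. Hence all $\phi_j$ are zero. For the last statement, write $a=(x+a)-x$ with $a$ in such an $A$.
\end{proof}

\begin{lemma}\label{lem_auto}
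Every additive map $\phi\colon\VB\to\VB$ that commutes with $\Gamma$ belongs to $Q$.
\end{lemma}
\begin{proof}
We identify types over $\varnothing$ with their sets of realizations. Choose a complete $1$-type $p$ all of whose formulas have positive measure. Let $q$ be the type of a pair $(b,u)$ with $b\in p$ and $\bar u=\phi\bar b$. By equivariance, $q$ is contained in the group $G:=\{(x,y):\bar y=\phi\bar x\}$. By compactness there is a $\varnothing$-definable $F_0\supseteq q$ such that $F:=F_0-F_0$ satisfies
$$
(F+F+F)\cap(\{0\}\times\VV)\subseteq\{0\}\times V_0 .
$$

We claim that $F\subseteq G$. Put $e(x,y):=\bar y-\phi\bar x$, and let $(x_l,y_l)_{l<\omega}$ be an indiscernible sequence in $F$. For each $\varnothing$-definable $Z\supseteq p$, two of the sets $x_l+Z$ meet, so $x_0-x_1\in Z-Z$. By saturation, $x_0-x_1\in p-p$. Hence $(x_0-x_1,w)\in q-q\subseteq F\cap G$ for some $w$. The choice of $F$ gives $y_0-y_1-w\in V_0$, that is, $e(x_0,y_0)=e(x_1,y_1)$. By Fact \ref{fact_std}(ii), for each $(x,y)\in F$ the element $e(x,y)$ is fixed by $\Gamma$. By Fact \ref{fact_std}(i) it is zero, which proves the claim.

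The first projection $Z$ of $F_0$ has positive measure. A maximal family of disjoint translates of $Z$ is thus finite, so finitely many translates $t_j+(Z-Z)$ cover $\VV$. We may take $t_j\in V_0$. Then $\bigcup_j(F+(t_j,0))$ has non-empty fibers and induces $\phi$.
\end{proof}

\begin{lemma}\label{lem_key}
For each $a\in\VB$, let $\uu(a)$ be a non-empty set of finite-dimensional subspaces of $\VB$. Suppose that for all $U\in\uu(a)$, $U'\in\uu(b)$, and $\sigma\in\Gamma$ we have
$$
\sigma U\in\uu(\sigma a),\qquad U+U'\in\uu(a\pm b),\qquad U\cap[a]\in\uu(a).
$$
Then there is a finite-dimensional left $K$-subspace $\Phi\subseteq Q$ with $\Phi a\in\uu(a)$ for all $a\in\VB$.
\end{lemma}
\begin{proof}
We first compare $\uu(a)$ with $\uu(b)$ for generic $b$.

\begin{subclaim}
Each $\uu(a)$ has a least element $U(a)\subseteq[a]$. If $b$ is generic over $a$ and $u\in U(b)$, there is a unique $t_{b,a}u\in[a]$ with $u+t_{b,a}u\in[a+b]$. Moreover $u+t_{b,a}u\in U(a+b)$, and $t_{b,a}$ is a linear map from $U(b)$ onto $U(a)$.
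\end{subclaim}
\begin{proof}
Let $d(a)$ be the least dimension of a member of $\uu(a)$. Take $U\in\uu(b)$ of dimension $d(b)$, so that $U\subseteq[b]$. Take any $U'\in\uu(a)$ with $U'\subseteq[a]$, and put $U'':=(U\oplus U')\cap[a+b]\in\uu(a+b)$. The projection $U''\to U$ is injective since $[a]\cap[a+b]=0$. Thus $d(a+b)\leq\dim U''\leq d(b)$. As $a+b$ is generic over $-a$, we also have $d(b)\leq d(a+b)$.

It follows that $U''$ is the graph of a linear map $t\colon U\to U'$. The vector $tu$ is the unique element of $[a]$ with $u+tu\in[a+b]$, so $t$ does not depend on $U'$. Furthermore, $tU=(U''+U)\cap[a]\in\uu(a)$. Hence $tU$ is the least element of $\uu(a)$. Now that least elements are known to exist, dimensions give $U=U(b)$ and $U''=U(a+b)$.
\end{proof}

\begin{subclaim}\label{cl_cocycle}
Let $c$ be generic over $\{a,b\}$. If $[a]\cap[b]=0$, then $t_{c,a+b}=t_{c,a}+t_{c,b}$. If $b$ is generic over $a$, then $t_{c,a}=t_{b,a}t_{c,b}$.
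\end{subclaim}
\begin{proof}
Let $u\in U(c)$. Since $u+t_{c,a}u\in U(a+c)$ and $a+c$ is generic over $b$, there is $v\in[b]$ with $u+t_{c,a}u+v\in[a+b+c]$. As $[a+b+c]\cap[a,b]=0$, we get $t_{c,a+b}u=t_{c,a}u+v$. So $(t_{c,a+b}-t_{c,a}-t_{c,b})u$ lies in $[b]$, and by symmetry also in $[a]$. This proves the first statement. For $b$ generic over $a$ it gives $t_{c,b}u+t_{c,a}u\in[a+b]$, which is the second statement.
\end{proof}

\noindent The numbers $\dim U(a)$ are bounded, since there is a generic over any countable set and the maps $t_{b,a}$ are onto. Choose $a_0$ with $\dim U(a_0)$ maximal. Let $\Phi$ be the left $K$-vector space of all additive maps $\phi\colon\VB\to\VB$ with $\phi a\in U(a)$ for every $a$.

If $\phi\in\Phi$ and $b$ is generic over $a$, then $\phi b+\phi a\in[a+b]$, so $\phi a=t_{b,a}\phi b$. For $b$ generic over $\{a_0,a\}$, the map $t_{b,a_0}$ is bijective. Writing $v=\phi a_0$, we obtain
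\begin{equation}\label{eq_section}
\phi a=t_{b,a}\,t_{b,a_0}^{-1}v .
\end{equation}
Conversely, let $v\in U(a_0)$ and define $\phi$ by \eqref{eq_section}. Comparing two choices of $b$ with a further generic, Claim \ref{cl_cocycle} shows that $\phi$ is well defined. It also shows that $\phi(a+a')=\phi a+\phi a'$ if $[a]\cap[a']=0$. For arbitrary $a,a'$ and $z$ generic over both, this gives
$$
\phi(a+a')+\phi z=\phi(a+a'+z)=\phi a+\phi(a'+z)=\phi a+\phi a'+\phi z .
$$
So $\phi\in\Phi$. Thus evaluation $\Phi\to U(a_0)$ is bijective, and $\Phi a=U(a)$ for all $a$.

It remains to see that $\Phi\subseteq Q$. The group $\Gamma$ acts on $\Phi$ by conjugation. Fix $\phi\in\Phi$ and a lift $s\in\VV^2$ of $(a_0,\phi a_0)$. For $\sigma\in\Gamma$, the map $\sigma\phi\sigma^{-1}$ is the unique element of $\Phi$ whose graph contains the image of $\sigma s$. Call two conjugates of $s$ equivalent if they determine the same element of $\Phi$. This relation is $\Gamma$-invariant and has at most $|\Phi|$ classes. Any indiscernible sequence of conjugates extends to length $|\Phi|^+$, so its terms are equivalent. By Fact \ref{fact_std}(ii) there is only one class. Hence $\phi$ commutes with $\Gamma$, and Lemma \ref{lem_auto} applies.
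\end{proof}

\subsection{Amalgamation and words}

We now bring in (F1) and (F2).

\begin{lemma}\label{lem_fusion}
Let $V_0\subseteq A\subseteq A_1,A_2$ be small submodules of $\VV$ with $A_i\cap\acl_i(A)=A$. Let $\iota\colon A_1\to A_2$ be an isomorphism over $A$, and let $D$ be small. Then there are $\rho_i\in\Gamma_i$ fixing $A$ pointwise such that $\rho_1=\rho_2\iota$ on $A_1$ and $\rho_1(A_1)\cap D\subseteq A$.
\end{lemma}
\begin{proof}
Consider variables $(x_b)_{b\in A_1}$. It suffices to realize together the $\VV_1$-type of $(b)_{b\in A_1}$ over $A$, the $\VV_2$-type of $(\iota b)_{b\in A_1}$ over $A$, and the conditions $x_b\notin D$ for $b\notin A$. Since scalars have finite kernels, $A_1/A$ is torsion-free. So any finitely many indices lie in some $A\oplus kc_1\oplus\dots\oplus kc_n$. After substitution, a finite fragment becomes a formula $\varphi_1$ true of $c$, a formula $\varphi_2$ true of $\iota c$, and finitely many non-trivial linear inequations. No non-trivial combination of $c$ lies in $\acl_1(A)$, so $\varphi_1$ is large by Fact \ref{fact_std}(i). The same holds for $\varphi_2$. Adding the inequations preserves largeness, and (F1) applies.
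\end{proof}

\begin{lemma}\label{lem_amalg}
Let $N\prec\VV_\cup$ be small. For $i=1,2$, let $\sigma_i,\sigma_i'\in\Gamma_i$ satisfy $\sigma_iN\cap\sigma_i'N=V_0$. Then there are $\tau,\tau'\in\Gamma$ and $\rho_i\in\Gamma_i$ such that $\rho_i\sigma_i=\tau$ and $\rho_i\sigma_i'=\tau'$ on $N$, for both $i$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem_fusion} with $A=V_0$, $A_i=\sigma_iN+\sigma_i'N$, and $\iota(\sigma_1x+\sigma_1'y)=\sigma_2x+\sigma_2'y$. Then $\rho_1\sigma_1$ and $\rho_2\sigma_2$ agree on $N$. Their common restriction is elementary in $\VV_\cup$ by (F2), because the required witnesses can be found in $N$. So it extends to some $\tau\in\Gamma$. The same argument gives $\tau'$.
\end{proof}

\noindent We use the usual normal form for coproducts of rings; compare \cite{Coh59}. Extend $\{1\}$ to a left $K$-basis $\{1\}\sqcup\Sigma_i$ of $Q_i$. A \textbf{word} is a formal product, possibly empty, of letters taken alternately from $\Sigma_1$ and $\Sigma_2$. The left span of the words is closed under left multiplication by $Q_1$ and $Q_2$. So the words span $Q_1*_KQ_2$ and $\Lambda$. Theorem \ref{thm_main} says that they form a basis of $Q$.

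A finite set $W$ of words is \textbf{closed} if it contains $1$ and is stable under deleting the leftmost letter. Let $W_i$ consist of the words in $W$ that do not begin with a letter from $\Sigma_i$. Each $w\in W$ is uniquely of the form $e\beta$ with $e\in\{1\}\cup\Sigma_i$ and $\beta\in W_i$. We write $Wa:=(wa)_{w\in W}$, and note that $[Wa]_i=[W_ia]_i$.

\begin{lemma}\label{lem_words}
Let $W$ be closed, and let $x^i\in\VB^{W_i}$ be $i$-free for $i=1,2$. Then there is $a\in\VB$ such that $W_ia\in\Gamma_ix^i$ for both $i$, and $Wa$ is linearly independent. In particular, the words are linearly independent in $Q$.
\end{lemma}
\begin{proof}
For $w=e\beta$ as above, let $c^i_w\in\VV$ be a lift of $e(x^i_\beta)$. By freeness, $(c^i_w)_{w\in W}$ is linearly independent over $V_0$. Lemma \ref{lem_fusion} gives $\rho_i\in\Gamma_i$ with $\rho_1c^1_w=\rho_2c^2_w=:a_w$ for all $w$. If $w=e\beta$ with $e\in\Sigma_i$, then $\bar a_w=e\bar a_\beta$, since $e$ commutes with $\rho_i$. By induction on length, $\bar a_w=wa$ for $a:=\bar a_1$.
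\end{proof}

\begin{lemma}\label{lem_alg}
Let $W$ be closed, $i\in\{1,2\}$, and $\psi\in Q$. If $\psi a\in[Wa]_i$ for all $a\in\VB$, then $\psi\in\Lambda$.
\end{lemma}
\begin{proof}
Let $H:=\{\sigma(W_ia,\psi a):a\in\VB,\ \sigma\in\Gamma_i\}$, so $H=-H$. By assumption, $y\in[x]_i$ for all $(x,y)\in H$. By Lemmas \ref{lem_generic} and \ref{lem_words}, every $i$-free tuple occurs as such an $x$.

\begin{subclaim}\label{cl_sum}
If $z,z'\in H$ and $[z]_i\cap[z']_i=0$, then $z+z'\in H$.
\end{subclaim}
\begin{proof}
Write $z=\sigma_i(W_ia,\psi a)$ and $z'=\sigma_i'(W_ia',\psi a')$. Let $N\prec\VV_\cup$ be small and contain lifts of $a$ and $a'$. Using Fact \ref{fact_std}(i), move $\sigma_iN$ over $z$ so that $\overline{\sigma_iN}\cap[z']_i=0$. Then move $\sigma_i'N$ over $z'$ so that $\sigma_iN\cap\sigma_i'N=V_0$. For the other index, choose any two conjugates of $N$ that meet in $V_0$. Lemma \ref{lem_amalg} gives $\rho_i(z+z')=(W_ic,\psi c)$ for $c:=\tau a+\tau'a'$.
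\end{proof}

\noindent Let $G$ be the group generated by $H$. It projects onto $\VB^{W_i}$ by Lemma \ref{lem_generic}. Suppose that $(0,e)=z_1+\dots+z_s$ with $z_j\in H$, and let $Z$ be the set of coordinates of the $z_j$. Choose $(x,y)\in H$ with $x$ being $i$-generic over $Z$. If $(x,y)+z_1+\dots+z_{j-1}$ lies in $H$, then its closure is $[x+n]_i$ for some tuple $n$ from $[Z]_i$. This meets $[z_j]_i$ trivially, so the claim allows us to add $z_j$. By induction, $(x,y+e)\in H$. Therefore $e\in[x]_i\cap[Z]_i=0$.

Thus $G$ is the graph of an additive map $\VB^{W_i}\to\VB$ that commutes with $\Gamma_i$. By Lemma \ref{lem_auto}, it has the form $x\mapsto\sum_\beta\phi_\beta x_\beta$ with $\phi_\beta\in Q_i$. Hence $\psi=\sum_\beta\phi_\beta\beta\in\Lambda$.
\end{proof}

\noindent The next lemma lets us test the hypothesis of Lemma \ref{lem_alg} at a single point.

\begin{lemma}\label{lem_directed}
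Let $W$ be closed and $a,a'\in\VB$. There is $c\in\VB$ such that, for both $i$ and all $\psi\in Q$,
$$
\psi c\in[Wc]_i\quad\Longrightarrow\quad\psi a\in[Wa]_i\ \text{ and }\ \psi a'\in[Wa']_i .
$$
\end{lemma}
\begin{proof}
Let $N\prec\VV_\cup$ be small and contain lifts of $a$ and $a'$. Let $\lambda$ be a small infinite cardinal bounding $|N|$ and the size of the language. Fix $i$, and let $A,A'\subseteq N$ be the preimages of $[Wa]_i$ and $[Wa']_i$. By Fact \ref{fact_std}(i), there are $\Gamma_i$-conjugates $N_\alpha$ of $N$ over $A$, for $\alpha<\lambda^+$, with the sets $N_\alpha\setminus A$ pairwise disjoint. Two more applications of that fact give $\sigma_i'\in\Gamma_i$ with
$$
\sigma_i'A'\cap A=V_0\quad\text{and}\quad\sigma_i'N\cap\acl_i\Big(\sigma_i'A'\cup\bigcup\nolimits_\alpha N_\alpha\Big)=\sigma_i'A' .
$$
The set $\acl_i(A\cup\sigma_i'N)$ has size at most $\lambda$, so it misses some $N_\alpha\setminus A$. Write $N_\alpha=\sigma_iN$ with $\sigma_i$ fixing $A$ pointwise. Then $\sigma_iN\cap\sigma_i'N=V_0$, and
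\begin{equation}\label{eq_sym}
\sigma_iN\cap\acl_i(\sigma_iA\cup\sigma_i'N)=\sigma_iA,\qquad\sigma_i'N\cap\acl_i(\sigma_iN\cup\sigma_i'A')=\sigma_i'A' .
\end{equation}
Do this for both $i$, apply Lemma \ref{lem_amalg}, and put $c:=\tau a+\tau'a'$. If $\psi c\in[Wc]_i$, then applying $\rho_i^{-1}$ gives $\sigma_i\psi a+\sigma_i'\psi a'\in[\sigma_iWa,\sigma_i'Wa']_i$. Since $\psi a,\psi a'\in\overline N$, the conclusion follows from \eqref{eq_sym}.
\end{proof}

\subsection{Supports}

Fix $h\in Q$. A \textbf{support} of $a\in\VB$ is a finite-dimensional subspace $U\subseteq\VB$ that contains $a$ and $ha$ and has the following property: if $\sigma_1\in\Gamma_1$ and $\sigma_2\in\Gamma_2$ agree on $\widetilde U$, then $h(\sigma_1a)=\sigma_1(ha)$. Let $\uu(a)$ be the set of supports of $a$. It is closed under passing to larger finite-dimensional subspaces.

\begin{lemma}\label{lem_support}
The sets $\uu(a)$ satisfy the hypotheses of Lemma \ref{lem_key}.
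\end{lemma}
\begin{proof}
Let $F$ induce $h$, and let $(x,y)\in F$ with $\bar x=a$. By (F2), some tuple $(x,y,z)$ lies in a set $X_1\cap X_2$ that projects into $F$. The span of $(\bar x,\bar y,\bar z)$ is a support of $a$. The first two closure properties hold because $h$ commutes with $\Gamma$ and is additive.

For the third, let $U\in\uu(a)$ and $U_0:=U\cap[a]$. Then $a,ha\in U_0$, and $U\cap[U_0]_i=U_0$ for both $i$. Suppose that $\sigma_1$ and $\sigma_2$ agree on $\widetilde U_0$. Apply Lemma \ref{lem_fusion} with $A=\sigma_1\widetilde U_0$, $A_i=\sigma_i\widetilde U$, and $\iota=\sigma_2\sigma_1^{-1}$. The maps $\rho_1\sigma_1$ and $\rho_2\sigma_2$ agree on $\widetilde U$, so $h(\rho_1\sigma_1a)=\rho_1\sigma_1(ha)$. As $\rho_1$ fixes $\sigma_1a$ and $\sigma_1(ha)$, the space $U_0$ is a support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Injectivity follows from Lemma \ref{lem_words}. It remains to show that $h\in\Lambda$. By Lemmas \ref{lem_key} and \ref{lem_support}, there is a finite-dimensional $\Phi\subseteq Q$ such that $\Phi a$ is a support of $a$ for every $a$. Enlarge $\Phi$ to contain $h$. Choose a closed $W$ whose span $\Phi_0$ contains $\Phi\cap\Lambda$, and replace $\Phi$ by $\Phi+\Phi_0$. Then $\Phi\cap\Lambda=\Phi_0$.

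Put $\Phi_i(a):=\{\psi\in\Phi:\psi a\in[Wa]_i\}$, a subspace containing $\Phi_0$. Choose $a$ minimizing $\dim\Phi_1(a)+\dim\Phi_2(a)$. By Lemma \ref{lem_directed}, $\Phi_i(a)\subseteq\Phi_i(a')$ for all $a'$. So Lemma \ref{lem_alg} gives $\Phi_1(a)=\Phi_2(a)=\Phi_0$. In particular, $\Phi a\cap[\Phi_0a]_i=\Phi_0a$ for both $i$.

Apply Lemma \ref{lem_fusion} with $A=\widetilde{\Phi_0a}$, with $A_1=A_2=D=\widetilde{\Phi a}$, and with $\iota$ the identity. Since $\Phi a$ is a support and $\rho_1$ fixes $a$, we have $\rho_1(ha)=ha$. Hence $ha\in\rho_1(\Phi a)\cap\Phi a=\Phi_0a$. This means that $h\in\Phi_1(a)=\Phi_0\subseteq\Lambda$.
\end{proof}

\section{Definable endomorphisms in $T\theta^C$}

Let $k=K$, and let $S$ be the theory of infinite vector spaces with an endomorphism satisfying the constraints $C$. Then $T\cup S=T^C_\theta$ and $S^*=\TKvs\theta^C$. We keep the notation of Section \ref{sec_main}.

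\subsection{The criterion}

\begin{corollary}\label{cor_main}
If $T\theta^C$ exists and $(\mm,\theta)\models T\theta^C$, then $\QEnd(\mm,\theta)=\QEnd(\mm)*_KR_C$.
\end{corollary}
\begin{proof}
We must show that $R_C\to Q_2$ is bijective. By Observation \ref{obs_model}, a non-zero element of $R_C$ has infinite image, so the map is injective. Let $\phi\in Q_2$, and let $b\in\VB$ be $2$-free. By Fact \ref{fact_chini}(iii), $\phi b=rb$ for some $r\in R_C$. Hence $\phi=r$.
\end{proof}

\begin{observation}\label{obs_sub}
Let $E\subseteq Q_1$ be the image of $\End(\mm)$. Choose $\Sigma_1$ so that $1$ and $\Sigma_1\cap E$ span $E$. The subring generated by $E$ and $R_C$ is spanned by the words with no letter in $\Sigma_1\setminus E$. By linear independence, it contains no other word.
\end{observation}

\begin{theorem}\label{thm_criterion}
Suppose that $T$ satisfies (H4). Then conditions (i) and (ii) of Theorem \ref{thmB} are equivalent. If they hold and $\Char(K)=0$, then $\End(\mm,\theta)=\End(\mm)*_KR_C$ for all $(\mm,\theta)\models T\theta^C$.
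\end{theorem}
\begin{proof}
Assume (ii), and let $F$ be a quasi-endomorphism definable in $\mm_0\models T$. Equip $\mm_0$ with the zero endomorphism and extend it to $(\mm,\theta)\models T\theta^{C_\infty}$. As $\theta$ vanishes on $D_F$, the composition $\theta\circ F$ is single-valued and additive. If $F$ were not in $E$, we could take $\theta$ and $F$ as letters, and Observation \ref{obs_sub} would contradict (ii). So $F$ is represented by an element of $\End(\mm)$. Since $\mm_0\prec\mm$, it is represented by an element of $\End(\mm_0)$.

Now assume (i). Represent each letter by an element of $\End(\mm)$ or $R_C$, so that words act on $\VV$. By Corollary \ref{cor_main}, each $h\in\End(\mm,\theta)$ differs from a linear combination of words by an additive map with finite image. In characteristic zero such a map vanishes. This proves (ii) in that case, as well as the last assertion.

In general, we may assume that $h$ has finite image $D\subseteq V_0$. For $a\in\VV$, let $\uu(\bar a)$ now consist of the finite-dimensional $U\ni\bar a$ such that $h(\sigma_1a)=h(a)$ whenever $\sigma_1\in\Gamma_1$ and $\sigma_2\in\Gamma_2$ agree on $\widetilde U$. This depends only on $\bar a$, and the proof of Lemma \ref{lem_support} applies with $F$ the graph of $h$. By Lemma \ref{lem_key} and Theorem \ref{thm_main}, there is a closed $W$ such that the span of $W\bar a$ lies in $\uu(\bar a)$ for all $a$.

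Call $a\in\VV$ good if $W_i\bar a$ is $i$-free for both $i$, and put
$$
H:=\{(\sigma W_1a,\,h(a)):a\text{ good},\ \sigma\in\Gamma_1\}\subseteq\VV^{W_1}\times D .
$$
This set is symmetric and has the following properties.
\begin{enumerate}[(a)]
\item Its projection is the set of all $x$ with $\bar x$ being $1$-free. To see this, run the proof of Lemma \ref{lem_words} with the lifts $c^i_{e\beta}=e(c^i_\beta)$.
\item It is the graph of a function. Indeed, let $a,a'$ be good with $\sigma_1W_1a=W_1a'$. By quantifier elimination, $\sigma_2W_2a=W_2a'$ for some $\sigma_2\in\Gamma_2$. Both $\sigma_i$ send $Wa$ to $Wa'$, so $h(a)=h(a')$.
\item If $z,z'\in H$ and $[\bar z]_1\cap[\bar z']_1=0$, then $z+z'\in H$. This is the proof of Claim \ref{cl_sum}. The element $\tau a+\tau'a'$ obtained there is good because $\tau N\cap\tau'N=V_0$.
\end{enumerate}
Suppose that $(0,e)$ is a sum of elements of $H$. As in Lemma \ref{lem_alg}, (a) and (c) give $(x,y)\in H$ with $(x,y+e)\in H$, so $e=0$ by (b). Thus $H$ generates the graph of an additive map $\chi\colon\VV^{W_1}\to D$. By Lemma \ref{lem_generic}, this graph is $H-H$.

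Goodness is type-definable in $\VV_\cup$, so $H$ is type-definable in $\VV_1$. The finitely many fibers of $\chi$ are therefore type-definable in $\VV_1$, hence definable. So $\chi(x)=\sum_\beta\chi_\beta(x_\beta)$ with $\chi_\beta\in\End(\mm)$, and $h=\sum_\beta\chi_\beta\beta$ on good elements. Every $a$ with $\bar a$ free is good, by the independence of the words. These elements generate $\VV$, so the equality holds everywhere.
\end{proof}

\subsection{Consequences}

\begin{example}\label{ex_acfp}
Let $T=\mathrm{ACF}_p$, let $K=\mathbb F_p$, and let $\VV$ be the additive group. Then (H4) holds \cite{dEl21}. Suppose that $R_C\neq K$. Put $\wp(y):=y^p-y$ and $P(z):=z^p-\theta(1)^{p-1}z$. The equation
$$
h(\wp(y))=P(\theta(y))
$$
gives a $\varnothing$-definable linear map $h$ in every model of $T\theta^C$. It does not lie in the ring generated by $\End(\mm)$ and $R_C$.
\end{example}
\begin{proof}
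The map is well defined because $P\circ\theta$ vanishes on $\Ker(\wp)=\mathbb F_p$. Suppose that the quasi-endomorphism $\wp^{-1}$ is represented by $e\in\End(\mm)$. Then $e\wp-\mathrm{Id}$ has finite image, so it vanishes by strong minimality. This contradicts $\wp(1)=0$. We can therefore take $P$, $\theta$, and $\wp^{-1}\notin E$ as letters, and apply Observation \ref{obs_sub} to the word $h=P\theta\wp^{-1}$.
\end{proof}

\begin{corollary}
Suppose that $T$ satisfies (H4) and $\Char(K)=0$. Assume that $T$ is stable, or that $T$ is o-minimal and $\VV$ is an open interval with continuous addition. Then $\End(\mm,\theta)=\End(\mm)*_KR_C$ for all $(\mm,\theta)\models T\theta^C$.
\end{corollary}
\begin{proof}
Over each $\mm\models T$, the group $\VV$ has a definable translation-invariant type $p$. In the stable case take the generic type, which is unique by divisibility. In the o-minimal case take the type at the right end of $\VV$. By averaging its fibers, we can represent a definable quasi-endomorphism by a function $F$. For $b\models p$ and $x$ in $\mm$, put $e(x):=F(x+b)-F(b)\in F(x)-D_F$. The map $e$ is definable because $p$ is definable, and additive because $p$ is invariant. So Theorem \ref{thm_criterion} applies.
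\end{proof}

\begin{lemma}\label{lem_torus}
Let $\mm$ be an algebraically closed field with its multiplicative group (and $k=\ZZ$), or a real closed field with its positive multiplicative group. Then $\QEnd(\mm)=\QQ$.
\end{lemma}
\begin{proof}
Let $\phi\in Q_1$, let $\bar b$ be $1$-free, and let $u$ be a lift of $\phi\bar b$. The locus $Z\subseteq\mathbb G_m^2$ of $(b,u)$ over $M$ is an absolutely irreducible curve. Take a conjugate $(b',u')$ with $b'$ transcendental over $M(b)$. Then $(bb',uu')$ is a generic point of $Z\cdot Z$, and $uu'$ is algebraic over $M(bb')$ by additivity. So $\dim(Z\cdot Z)=1$, and $Z$ is a coset of a subtorus. Hence $u^nb^{-m}\in M$ for some integers $m$ and $n\neq0$. By freeness, $\phi=m/n$.
\end{proof}

\begin{corollary}\label{cor_rcf}
For every $C$ and every model of $\RCF\theta^C$, the endomorphisms of the positive multiplicative group that are definable with parameters are exactly the elements of $R_C$.
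\end{corollary}
\begin{proof}
By Corollary \ref{cor_main} and Lemma \ref{lem_torus}, such a map differs from an element of $R_C$ by a homomorphism with finite image. This homomorphism is trivial, since the group is torsion-free.
\end{proof}

\section{Replacing $\theta$ with $r\in R_C$}

We keep $k=K$, and $\VV$ again denotes the vector space of the model at hand.

\subsection{Axiomatizing the reducts}

Let $\rr$ be any family of relations or functions that are $\varnothing$-definable in $\TKvs\theta^C$. Let $S_\rr$ be the complete theory of the vector space expanded by $\rr$.

\begin{theorem}\label{thm_reduct}
\begin{enumerate}[(i)]
\item If $(\mm,\theta)\models T^C_\theta$ is existentially closed, then $(\mm,\rr)$ is a generic model of $T\cup S_\rr$.
\item The theory $S_\rr$ satisfies (H4).
\item Suppose that $T$ satisfies (H4). Let $T\rr$ consist of $T\cup S_\rr$ and the sentences
$$
\forall w\,\forall w':\ \sigma_\psi(w)\wedge\sigma_\varphi(w')\rightarrow\exists x\in\VV^n:\psi(x;w)\wedge\varphi(x;w'),
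$$
where $\psi$ is an $L$-formula and $\varphi$ is a formula in the language of $S_\rr$. A structure is a model of $T\rr$ if and only if some elementary extension of it is a reduct of a model of $T\theta^C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Point (i) follows from Lemma \ref{lem_ec}, since genericity passes to reducts.

For (ii), we first work in $\TKvs\theta^C$. By quantifier elimination, it suffices to consider a conjunction of $R_C$-linear equations and inequations. Let $G$ be the solution set of the associated homogeneous equations. By Observation \ref{obs_model}, each non-empty instance is a coset of $G$ minus finitely many cosets of subgroups of infinite index. A linear form either vanishes on $G$ or has a kernel of infinite index in $G$. By B.~H.~Neumann's covering lemma, the instance is large exactly when no non-zero linear form vanishes on $G$. So largeness is definable in $\TKvs\theta^C$. For a formula of $S_\rr$, non-largeness is also an infinite disjunction of formulas of $S_\rr$. By compactness, a finite subdisjunction suffices.

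In (iii), the direction from right to left follows from (i). For the converse, Morleyize $S_\rr$. Lemma \ref{lem_ec} with $S=S^*=S_\rr$ shows that $T\rr$ is then model-complete. Given $(\mm,\nn)\models T\rr$, choose a large $\nn'\succ\nn$ that is a reduct of a model of $\TKvs\theta^C$. By Lemma \ref{lem_glue}, we may identify its vector space with that of some $\mm'\succ\mm$. Extend the resulting model of $T^C_\theta$ to a model of $T\theta^C$, with reduct $(\mm'',\nn'')\models T\rr$. Since $\TKvs\theta^C$ is model-complete, $\nn'\prec\nn''$. Hence $(\mm,\nn)\prec(\mm'',\nn'')$.
\end{proof}

\noindent If $\rr$ is a single kernel or image, then (i) and Lemma \ref{lem_ec} recover Theorems 5.5 and 5.6 of \cite{Chi26a}.

\subsection{The module $(\VV,r)$}

Fix $r\in R_C$. It acts on each $J\in\bb(C)$ as multiplication by a rational function $r_J\in K(X)$, which has no pole at $g$ if $J=J(g,c)$. If $C$ is transcendental, we can take $r_J=r_{K(X)}$ except for finitely many finite-dimensional $J$. Both statements hold for the generators of $R_C$ and are preserved by sums and products.

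\begin{definition}\label{def_blocks}
The set $\bb(C,r)$ consists of the following modules, as $J$ runs through $\bb(C)$.
\begin{enumerate}[(i)]
\item For $J=K(X)$, take $K(X)$ if $r_J\notin K$, and take $J(X-r_J,1)$ otherwise.
\item For $J=J(g,c)$, let $f$ be the minimal polynomial over $K$ of the residue of $r_J$ modulo $g$. Let $m\in\NN_{>0}\cup\{\infty\}$ be the order of vanishing of $f(r_J)$ at $g$. If $m\geq c$, take $J(f,1)$. If $m<c$, take $J(f,\lfloor c/m\rfloor)$ and $J(f,\lceil c/m\rceil)$, where both indices are $\infty$ if $c=\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm_blocks}
Let $(\mm,\theta)\models T^C_\theta$ be existentially closed and let $r\in R_C$. Then
$$
(\VV,r)\equiv\bigoplus\nolimits_{J\in\bb(C,r)}J^{(\omega)} .
$$
The structure $(\mm,r)$ is an existentially closed model of $T^{C'}_\theta$ if and only if $\bb(C,r)=\bb(C')$. Such a $C'$ exists if and only if, for each $f$, at most one module $J(f,n)$ lies in $\bb(C,r)$.
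\end{theorem}
\begin{proof}
By completeness, $(\VV,r)\equiv(N_C,r)$. Infinite multiplicities of summands do not affect the theory of a module, by the Baur--Monk theorem \cite{Pre88}. So it suffices to show that each $(J,r)$ is a direct sum of copies of the modules listed for $J$, and that all of these occur. This is clear for $J=K(X)$. On $J=J(g,c)$, the map $f(r)$ acts as a unit times $g^m$. There are three cases.
\begin{enumerate}[(a)]
\item If $m\geq c$, then $f(r)=0$ on $J$, and $(J,r)$ is a vector space over $K[X]/(f)$.
\item If $m<c=\infty$, then $(J,r)$ is $f$-primary and divisible, hence a sum of Pr\"ufer modules.
\item If $m<c<\infty$, then $\dim_K\Ker(f(r)^j)=\deg(g)\min(jm,c)$ on $J$. The number of cyclic summands of length at least $j$ is thus proportional to $\min(jm,c)-\min((j-1)m,c)$. So the lengths that occur are exactly $\lfloor c/m\rfloor$ and $\lceil c/m\rceil$.
\end{enumerate}

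By Theorem \ref{thm_reduct}(i) and Lemma \ref{lem_ec}, $(\mm,r)$ is an existentially closed model of $T^{C'}_\theta$ exactly when $(\VV,r)\equiv N_{C'}$. Suppose that $J(f,n),J(f,n')\in\bb(C,r)$ with $n<n'$. Then $\Ker(f(r)^n)\neq\Ker(f(r)^{n+1})$ and $\Ker(f(r)^n)\not\subseteq\Image(f(r))$. No $N_{C'}$ has both properties. Suppose instead that there is no such pair. The set $\bb(C,r)$ either contains $K(X)$ or is a finite set of finite-dimensional modules, so it equals some $\bb(C')$. This $C'$ is the only possible one, since the theory of $N_{C'}$ determines $C'$.
\end{proof}

\noindent For $r=\zeta[\theta]$, the last condition in Theorem \ref{thm_blocks} is Chini's condition $(\triangle)$. For $\mipo(C)=X^3$ and $r=\theta^2$, the case considered in \cite[Example 6.10]{Chi26a}, we find $\bb(C,r)=\{J(X,1),J(X,2)\}$. We also obtain an answer to Question 6.12 there, up to elementary extension:

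\begin{corollary}\label{cor_roots}
Suppose that $T$ satisfies (H4), and let $\zeta\in K[X]\setminus K$. For every $C$ there is $C'$ such that each model of $T\theta^C$ has an elementary extension $(\mm',\zeta[\theta'])$ with $(\mm',\theta')\models T\theta^{C'}$.
\end{corollary}
\begin{proof}
Let $C'$ be algebraic if and only if $C$ is. Each $g$ divides $f\circ\zeta$ for a unique $f$, say with multiplicity $m$. Put $C'(g):=m\cdot C(f)$. Then $\bb(C',\zeta[\theta])=\bb(C)$. Now apply Theorem \ref{thm_reduct}(iii) to $C'$ and $\rr=\{\zeta[\theta]\}$.
\end{proof}

\noindent The extension cannot be omitted. In $K(X)$, every square root of multiplication by $X$ would be $K(X)$-linear, so none exists.

\section{The case of $\ACFH$}

Let $k=\ZZ$, let $T$ be the theory of algebraically closed fields of a fixed characteristic, and let $\VV$ be the multiplicative group, written additively. Let $S$ be the theory of admissible groups with this torsion and an endomorphism $\theta$. By \cite{dEl25}, $T\cup S$ has a model companion, namely $\ACFH$ in the given characteristic. Let $S^*$ extend $S$ by the statements that $P[\theta]$ is surjective with infinite kernel, for all non-constant $P\in\ZZ[X]$.

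\begin{lemma}\label{lem_zx}
The theory $S^*$ is the model companion of $S$. In a model of $S^*$, every substructure that is a model of $S$ is algebraically closed.
\end{lemma}
\begin{proof}
Let $V\models S$, $v\in V$, and $P=\sum_{j\leq d}p_jX^j$ of degree $d\geq1$. Let $e_0,\dots,e_{d-1}$ be a basis of $\QQ^d$, and choose $e_d\in V\oplus\QQ^d$ with $\sum_{j\leq d}p_je_j=v$. By divisibility, $\theta$ extends to $V\oplus\QQ^d$ with $\theta e_j=e_{j+1}$ for $j<d$. Then $e_0$ is a new solution of $P[\theta](x)=v$. So existentially closed models of $S$ satisfy $S^*$.

Now let $V\models S^*$ be sufficiently saturated. Let $A\subseteq B$ and $A\subseteq D\subseteq V$, where $A,B,D$ are small models of $S$. We claim that $B$ embeds into $V$ over $A$ with image meeting $D$ in $A$. The quotient $B/A$ is a $\QQ[X]$-module. By transfinite induction, enlarging $D$ at each step, we may assume that $B/A\cong\QQ[X]/(P)$, where $P\in\ZZ[X]$ is zero or primitive and irreducible of positive degree. Then $B$ is a directed union of modules $A+\ZZ[\theta]b$, where $b$ generates $B/A$. By compactness, it suffices to embed one of these.

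By Gauss's lemma, the annihilator of $b+A$ in $\ZZ[X]$ is $(P)$. If $P\neq0$, send $b$ to a solution of $P[\theta](x)=P[\theta](b)$ outside $D$. Its annihilator modulo $D$ is $(P)$, by irreducibility. If $P=0$, send $b$ to an element $b'$ with $P'[\theta](b')\notin D$ for all $P'\neq0$. Such an element exists by saturation, since any finite product of these maps is surjective. This proves the claim.

By the claim, isomorphisms between small models of $S$ inside sufficiently saturated models of $S^*$ form a back-and-forth system. So $S^*$ is model-complete. The claim also shows that each element outside $A$ has infinitely many conjugates over $A$.
\end{proof}

\begin{theorem}\label{thm_acfh}
Let $(F,\theta)\models\ACFH$, and let $\mu_n$ be its group of $n$-th roots of unity. Then $\QEnd(F,\theta)=\QQ[\theta]\cong\QQ[X]$, and
$$
\End(F,\theta)\cong\{P/n\in\QQ[X] : P\in\ZZ[X],\ n\geq1,\ P[\theta]\text{ is trivial on }\mu_n\}\supsetneq\ZZ[X].
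$$
If $h\in\End(F,\theta)$ corresponds to $P/n$, then $(F,h)\models\ACFH$ if and only if $P$ is non-constant.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_zx}, $[b]_2=\QQ[\theta]b$ for all $b\in\VB$. Taking $b$ to be $2$-free gives $Q_2=\QQ[\theta]$. This is a polynomial ring, since non-zero polynomials act surjectively. Lemma \ref{lem_torus} gives $Q_1=\QQ$, so $Q=\QQ[\theta]$ by Theorem \ref{thm_main}.

A divisible group has no non-trivial finite quotient, so $\End(F,\theta)$ embeds into $Q$. If $h$ maps to $P/n$, then $h(nx)=P[\theta](x)$ for all $x$, and $P[\theta]$ is trivial on $\mu_n$. Conversely, under that condition this equation defines an endomorphism $h$. Since $\mu_n$ is cyclic, $\theta$ acts on it as some integer $j$. So $(X-j)/n$ belongs to the ring, and it lies outside $\ZZ[X]$ for $n\geq2$.

By Lemma \ref{lem_ec}, the pair $(F,\theta)$ is generic, and hence so is its reduct $(F,h)$. By the same lemma, $(F,h)\models\ACFH$ exactly when $(\VV,h)\models S^*$. If $P$ is a constant $m$, this fails because $nh-m=0$. Suppose that $P$ is non-constant, and let $\eta\in\ZZ[X]$ have degree $d\geq1$. Then $n^d\eta[h]$ is a non-constant integer polynomial in $\theta$, so it is surjective with infinite kernel. As $\mu_{n^d}$ is finite, the same holds for $\eta[h]$. Hence $(\VV,h)\models S^*$.
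\end{proof}

\begin{thebibliography}{BMW15}

\bibitem[AFK24]{AFK24} E.~Alouf, A.~Fornasiero, and I.~Kaplan. Stable reducts of elementary extensions of Presburger arithmetic. arXiv:2412.10336.

\bibitem[BMW15]{BMW15} T.~Blossier, A.~Martin-Pizarro, and F.~O.~Wagner. G\'eom\'etries relatives. \emph{J. Eur. Math. Soc.} 17, 2015. arXiv:1009.0367.

\bibitem[Chi25a]{Chi25a} L.~Chini. Model theory of generic vector space endomorphisms. arXiv:2502.13667.

\bibitem[Chi25b]{Chi25b} L.~Chini. Model theory of generic vector space endomorphisms II. arXiv:2512.18327.

\bibitem[Chi26a]{Chi26a} L.~Chini. Model theory of generic vector space endomorphisms III: Reducts. arXiv:2607.17014.

\bibitem[Chi26b]{Chi26b} L.~Chini. Model theory of generic vector space endomorphisms V: The o-minimal case. arXiv:2609.20184.

\bibitem[Coh59]{Coh59} P.~M.~Cohn. On the free product of associative rings. \emph{Math. Z.} 71, 1959.

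\bibitem[d'E21]{dEl21} C.~d'Elb\'ee. Generic expansions by a reduct. \emph{J. Math. Log.} 21, 2021.

\bibitem[d'E25]{dEl25} C.~d'Elb\'ee. Generic multiplicative endomorphism of a field. arXiv:2212.02115.

\bibitem[Hod93]{Hod93} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem[KTW21]{KTW21} A.~Kruckman, C.-M.~Tran, and E.~Walsberg. Interpolative fusions. \emph{J. Math. Log.} 21, 2021. arXiv:1811.06108.

\bibitem[Pre88]{Pre88} M.~Prest. \emph{Model Theory and Modules}. Cambridge University Press, 1988.

\bibitem[Wag10]{Wag10} F.~O.~Wagner. Fields and fusions: Hrushovski constructions and their definable groups. arXiv:1008.4217.

\end{thebibliography}

\end{document}
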